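# Capacity Scaling Laws for Fading Interference Networks with Imperfect Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ links that share a Rayleigh fading channel at a fixed signal-to-noise ratio. The receivers know the channel exactly. The transmitters know the direct gains, and they know the cross gains up to Gaussian errors of variance $\sigma^2$ that are independent over time. We show that the sum capacity, over all coding schemes, equals $\min\{n,\sigma^{-2}\}$ up to polylogarithmic factors. Hence (i) at any fixed estimation accuracy, threshold scheduling is optimal up to a polylogarithmic factor, and (ii) linear scaling requires an error variance of about $1/n$. The lower bound combines threshold scheduling with ergodic interference alignment. For the upper bound, each receiver is replaced by one that sees only noisy copies and random hashes of its signal, and the hashes are shown to carry little information.

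## I. Introduction

How the throughput of a wireless network grows with its size has been studied in many models since the work of Gupta and Kumar [1]. When fading dominates, the gains are naturally modeled as independent random variables [2]. For single-hop Rayleigh networks of this kind, two very different scaling laws are known.

Ebrahimi, Maddah-Ali, and Khandani [3] proved that on–off scheduling, with interference treated as noise, has a maximum throughput of order $\log n$. It is attained by activating the links whose direct gains exceed a threshold. If instead the fading varies in time and the transmitters know it exactly, interference alignment [4] gives a throughput of order $n$ at any fixed signal-to-noise ratio (SNR) [5], [6]; see also [7]. Transmitters never know the cross gains exactly, so it is natural to ask which law describes the Shannon capacity when their knowledge is good but imperfect.

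Existing results do not decide this. The converse in [3], like that in [8], covers a restricted class of schemes. Work on alignment with noisy estimates [9] gives achievable rates. The closest converse is that of Davoodi and Jafar [10], who proved the conjecture of Lapidoth, Shamai, and Wigger [11] that the degrees of freedom collapse under finite-precision channel knowledge. That theorem lets the SNR grow with $n$ fixed, and it holds even if the transmitters cooperate. No bound allowing cooperation can settle our question, because cooperative beamforming gives a sum rate of order $n$ for every fixed $\sigma<1$. We know of no published converse that is sublinear in $n$ for a fixed $\sigma<1$.

In this paper, we prove that the sum capacity satisfies
$$
c_P\,\frac{\log(1+n\sigma^2)}{\sigma^2}\;\le\; C_\Sigma\;\le\; C\min\Big\{n\log n,\ \frac{\log^{37}n}{\sigma^2}\Big\},
$$
where $c_P>0$ depends only on the transmit power $P$. The upper bound is the main contribution. It allows arbitrary codes and decoders, noncausal knowledge of all estimates, and a message from every transmitter to every receiver. We have not tried to optimize the exponent $37$.

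The difficulty is that the receivers know the estimation errors. The residual interference is therefore not noise, and a structured code might let a receiver remove it. Moreover, the rates to be bounded are close to $1/n$, so even a small constant loss per receiver is too large. Our argument uses several known tools: the less-noisy comparison of channels [12], hashing by random projections [13], the collision argument of the leftover hash lemma [14], and a metric version of the density-restoring partition of Göös, Pitassi, and Watson [15].

Section II describes the model. Sections III and IV give the lower and upper bounds, and Section V concludes. The channel comparison used in Section IV is proved in the Appendix.

*Notation:* Logarithms are natural, $n$ is larger than an absolute constant, and $L=\lceil\log^2 n\rceil$. The letters $c,C$ denote positive absolute constants. We write $\varepsilon_n$ for any quantity bounded by $Ce^{-cL}$, uniformly in all other parameters. Such a bound survives multiplication by a fixed power of $n$. The $\mathcal{CN}(0,v)$ density is $\varphi_v$, and $g\cdot x=\sum_jg_jx_j$. Finally, $\operatorname{mmse}(F|O)=\mathrm E\|F-\mathrm E[F|O]\|^2$, and a.a.s. means with probability tending to one as $n\to\infty$.

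## II. Network Model and Problem Formulation

In slot $t=1,\dots,N$, receiver $i$ observes
$$
Y_i(t)=\sum_{j=1}^n h_{ij}(t)X_j(t)+Z_i(t),
$$
where
$$
h_{ii}(t)=a_{ii}(t),\qquad h_{ij}(t)=a_{ij}(t)+\sigma g_{ij}(t)\quad (j\ne i).
$$
Here $0<\sigma\le1$. The noises $Z_i(t)$ and errors $g_{ij}(t)$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of the array of estimates $A=(a_{ij}(t))$. All terminals know $A$ in advance. Only the receivers know $G=(g_{ij}(t))$.

In the *Rayleigh model*, the entries of $A$ are independent, with law $\mathcal{CN}(0,1)$ for $j=i$ and $\mathcal{CN}(0,1-\sigma^2)$ for $j\neq i$. Thus every gain is $\mathcal{CN}(0,1)$. The upper bound needs only
$$
\mathrm E|a_{ij}(t)|^2\le L,\qquad \mathrm P\big(|a_{ij}(t)|^2>L\big)\le e^{-L}, \tag{1}
$$
with arbitrary dependence among the entries.

Transmitter $j$ has a message $W_{ij}$ for each receiver $i$. The messages are uniform, mutually independent, and independent of the channel. The codeword $X_j$ is a function of $A$ and of the messages of transmitter $j$. It satisfies $\sum_t\mathrm E|X_j(t)|^2\le NP$, where $0<P\le n$. Receiver $i$ decodes $W_i=(W_{ij})_j$ from $(Y_i,A,G)$.

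Let $C_X$ be the supremum of the sum rates achievable with vanishing error probability as $N\to\infty$. Let $C_\Sigma\le C_X$ be the same supremum when only the messages $W_{ii}$ are present.

## III. Achievability Result

We combine the threshold rule of [3] with the slot pairing of [6]. Consider the Rayleigh model, fix $\Delta>0$, and activate link $i$ when $|a_{ii}(t)|^2>\Delta$. This happens with probability $q=e^{-\Delta}$.

Pair each slot with one that has the same direct gains and the opposite cross estimates. As in [6, Sections III–IV], the pairing is done on quantized estimates, and its loss vanishes as the quantizer is refined and $N\to\infty$. Each active transmitter sends the same $\mathcal{CN}(0,P)$ symbol in both slots. The sum of the two outputs at an active receiver is
$$
2a_{ii}X_i+\sigma\sum_{j\ne i,\ j\text{ active}}(g_{ij}+g'_{ij})X_j+Z_i+Z_i'.
$$
The number of other active links is independent of $a_{ii}$ and has mean at most $nq$. Gaussian noise is the worst independent noise for a Gaussian input, so Jensen's inequality gives
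$$
C_\Sigma\ge \frac{nq}{2}\log\Big(1+\frac{2\Delta P}{1+\sigma^2Pnq}\Big). \tag{2}
$$

**Theorem 1.** *In the Rayleigh model, $C_\Sigma\ge c_P\,\sigma^{-2}\log(1+n\sigma^2)$.*

*Proof.* Put $x=n\sigma^2$. If $x\le e^2$, take $\Delta=1$. Then (2) is at least $c_Pn$, and $n\ge\sigma^{-2}\log(1+x)$.

If $x>e^2$, take $\Delta=\frac12\log x$. The fraction inside the logarithm in (2) lies between $\min\{P,1\}\log x/(2\sqrt x)$ and $1$. Hence (2) is at least $\min\{P,1\}\log x/(8\sigma^2)$. ∎

## IV. Optimality Result

We assume (1) and, until the proof of Theorem 7, that $\sigma\ge n^{-1/2}$. Fix a code.

### A. Truncation

**Lemma 2.** *If $V$ is independent of $Z\sim\mathcal{CN}(0,1)$, then*
$$
I(V;V+Z)\le 2e^{-L}+\mathrm E\min\{|V|^2,\ L+2\log(2+|V|^2)\}.
$$

*Proof.* Let $p(y)=(1-e^{-L})\varphi_1(y)+e^{-L}\pi^{-1}(1+|y|^2)^{-2}$. The information is at most $\mathrm E\,D(\varphi_1(\cdot-V)\|p)$. Bounding $p$ from below by either of its two terms gives the two bounds. ∎

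Let $\tilde X_j(t)=X_j(t)\mathbf 1\{|X_j(t)|\le n^4\}$. For receiver $i$, put $V(t)=\sum_jh_{ij}(t)X_j(t)$. Put $\tilde V(t)=\sum_jh_{ij}(t)\tilde X_j(t)$ if all $|a_{ij}(t)|^2$ and $|g_{ij}(t)|^2$ in row $i$ are at most $L$, and $\tilde V(t)=0$ otherwise.

The output $Y_i$ can be formed from $\tilde Y_i=\sqrt2\tilde V+Z'$ and $\sqrt2(V-\tilde V)+Z''$, where $Z',Z''$ are independent unit noises. On average over $t$, we have $\mathrm P(V\ne\tilde V)\le2n^{-6}$ and $\mathrm E|V-\tilde V|\le n^2$. Apply Lemma 2 to the second observation in each slot. The bound $\log(2+2|u|^2)\le C(1+|u|^{1/2})$ and the Cauchy–Schwarz inequality give
$$
I(W_i;Y_i|A,G)\le I(W_i;\tilde Y_i|A,G)+CNn^{-2}. \tag{3}
$$

From now on, condition on $A$ and write $X_j$ for $\sqrt2\tilde X_j$. The $X_j$ are independent and finitely supported, with $|X_j(t)|\le 2n^4$. For receiver $i$, delete the slots in which some $|a_{ij}(t)|^2>L$, since they contain only noise. Each remaining slot is a use of the following channel $K$. Its input is
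$$
(b,x)=\Big(\sum_ja_{ij}(t)X_j(t),\ (X_j(t))_{j\ne i}\Big),\qquad |b|,\|x\|\le n^6 .
$$
Its output is $(g,\,y_0+Z)$, where $g\sim\mathcal{CN}(0,I)$ and
$$
y_0=(b+\sigma g\cdot x)\,\mathbf 1\{\|g\|_\infty^2\le L\}.
$$

### B. An auxiliary receiver

Set $m=L^3$, $\Lambda=L^{10}$, $Q=16^\Lambda$, and $r_0=L^{11/2}/\sigma$. To each *scale* $r\in[r_0,2n^6]$, attach
$$
\rho=\frac r{L^2},\qquad s=\frac{\sigma^2r^2}{L^{11}},\qquad \omega=\frac{s}{4L^5}.
$$
Note that $\rho\ge1$, and that $s=1$ when $r=r_0$.

Draw independent vectors $\theta_1,\dots,\theta_\Lambda\sim\mathcal{CN}(0,I)$, and define the *cell* of $x$ by
$$
\operatorname{cell}(x)=\big(\lfloor \operatorname{Re}(\theta_k\cdot x)/(\rho L)\rfloor\big)_{k\le\Lambda}.
$$
Since $\operatorname{Re}(\theta_k\cdot z)$ is normal with variance $\|z\|^2/2$,
$$
\|x-x'\|>r\quad\Longrightarrow\quad \mathrm P\big(\operatorname{cell}(x)=\operatorname{cell}(x')\big)\le(2/L)^\Lambda. \tag{4}
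$$
Let $[y_0]$ be $y_0$ rounded to the square grid of spacing $e^{-L}$. Let $f$ be a random function whose values are independent and uniform on $\{1,\dots,Q\}$. The channel $K_r$ outputs $g$, the *seed* $(\theta,f)$, and
$$
\Sigma=y_0+\mathcal{CN}(0,1+s),\qquad \Phi=f\big(\operatorname{cell}(x),[y_0]\big).
$$

**Lemma 3.** *Let $M$ and the input $(b,x)$ have any finitely supported joint law with $|b|,\|x\|\le n^6$. Then*
$$
I(M;\text{one output of }K)\le I(M;\ m\text{ independent outputs of }K_r)+\varepsilon_n .
$$

The proof is in the Appendix. Informally, if $x$ is confined to a few cells, the hash reveals $y_0$. If it is not, the density of the output is so smooth that the extra noise does little harm.

### C. Choice of scales and side information

Given scales $r_1,\dots,r_N$, with associated values $s_t$ and $\omega_t$, define
$$
\Omega_j(t)=X_j(t)+\mathcal{CN}(0,\omega_t),
$$
using independent noises. Let $F_t$ map $\mathbb C$ to the unit sphere of a real Hilbert space, with $\langle F_t(x),F_t(y)\rangle=e^{-|x-y|^2/r_t^2}$. Such a map exists because the Gaussian kernel is positive definite.

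For side information $U_j$ generated from $X_j$, put
$$
v_j(t)=\operatorname{mmse}\big(F_t(X_j(t))\,|\,U_j\big)=\mathrm E\big[1-e^{-|X_j(t)-X_j'(t)|^2/r_t^2}\big]\le1,
$$
where $X_j,X_j'$ are conditionally i.i.d. given $U_j$. Let $\kappa=r_t^2/\omega_t=4L^{16}/\sigma^2$ and $\beta=600\kappa$.

**Lemma 4.** *There are scales $r_t$ and finite-valued variables $U_j$, generated from the $X_j$ with independent randomness, that have the following properties.*

*(a) $\sum_jI(X_j;U_j,\Omega_j)\le CN\beta L^2\log n$.*

*(b) For every $M_j$ generated from $(X_j,U_j)$ with fresh randomness,*
$$
I(X_j;M_j|U_j)\ge100\,I(M_j;\Omega_j|U_j)+\beta\sum_t\big[v_j(t)-\operatorname{mmse}(F_t(X_j(t))|U_j,M_j)\big].
$$

*(c) If $r_t>r_0$, then $\sum_jv_j(t)\ge3L^2$.*

*Proof.* Over all side information and all scales of the form $2^kr_0\le2n^6$, minimize
$$
\Psi=\sum_j\Big[I(X_j;U_j)+100\,I(X_j;\Omega_j|U_j)+\beta\sum_tv_j(t)\Big]+20\beta L^2\sum_t\log\frac{r_t}{r_0}.
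$$
For fixed scales, each bracket is the expectation of a continuous function of the posterior law of $X_j$. By Carathéodory's theorem, its minimum is attained by a finite-valued $U_j$.

Take every $U_j$ constant and every $r_t$ maximal, so that $r_t>n^6$. Then the brackets sum to at most $\beta N$, which proves (a). Comparing $U_j$ with $(U_j,M_j)$ proves (b).

For (c), halve $r_t$. This multiplies $v_j(t)$ by at most $4$. It is also equivalent to adding three independent copies of $\Omega_j(t)$, so $I(X_j;\Omega_j|U_j)$ grows by at most $3I(X_j(t);\Omega_j(t)|U_j)$. Condition further on $X_j'$ and apply Lemma 2 to $(X_j(t)-X_j'(t))/\sqrt{\omega_t}$. With $u=|X_j(t)-X'_j(t)|^2/r_t^2$, this gives
$$
I(X_j(t);\Omega_j(t)|U_j)\le\varepsilon_n+\mathrm E\min\{\kappa u,2L\}\le\varepsilon_n+2\kappa v_j(t).
$$
Minimality now implies $20\beta L^2\log2\le4\beta\sum_jv_j(t)+\varepsilon_n$, and (c) follows. ∎

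Fix these scales and $U=(U_j)$. They do not depend on the receiver.

For a set $B$ of transmitters, a *noisy view* $\Sigma^B$ consists, in each slot, of at most $m$ linear combinations of $(X_j(t))_{j\in B}$. The coefficients are fixed and have modulus at most $2\sqrt L$. Each combination is corrupted by independent Gaussian noise of variance at least $s_t/L$.

Given the other codewords, a noisy view shows $X_j(t)$ with total gain-to-noise ratio at most $4L^5/s_t=1/\omega_t$. It is therefore a degraded version of $\Omega_j$. Suppose each $M_j$ is generated, with independent randomness, from $U_j$ and the messages of transmitter $j$. Apply the chain rule, and in the $j$th term reveal all data of the other transmitters. This yields
$$
I(M_B;\Sigma^B|U_B)\le\sum_{j\in B}I(M_j;\Omega_j|U_j). \tag{5}
$$

### D. The interference cannot be guessed

**Lemma 5.** *Let $\Sigma^B$ be a noisy view and let $O=(U_B,\Sigma^B)$. Let $S$ be a fixed set of slots on which $D_t:=\sum_{j\in B}v_j(t)\ge L$. Let $J$ be a finite-valued function of $O$ and the messages of $B$. Suppose that a set $S'\subseteq S$ and vectors $z_t$ are functions of $(O,J)$, and that $\|X_B(t)-z_t\|\le r_t$ for all $t\in S'$. Then*
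$$
\mathrm E|S'|\le0.03|S|+\frac{100\,H(J|O)}{\beta L}.
$$

*Proof.* Put $\gamma=\beta/50$ and $\gamma_t=\gamma L/D_t\le\gamma$. Let $M_j$ consist of the vectors $\sqrt{\gamma_t}F_t(X_j(t))$, $t\in S$, each observed in independent standard real Gaussian noise. These vectors lie in finite-dimensional spaces. Put $\iota_j=I(X_j;M_j|U_j)$.

The I-MMSE formula [16] expresses $\iota_j$ as half the integral of the mmse over the SNR. Since the mmse is nonincreasing, Lemma 4(b) gives
$$
\iota_j\ge\frac12\sum_{t\in S}\gamma_t\operatorname{mmse}(F_t(X_j(t))|U_j,M_j)\ge\frac12\sum_{t\in S}\gamma_tv_j(t)-\frac{\gamma\iota_j}{2\beta}.
$$
Hence $\sum_{j\in B}\iota_j\ge\gamma L|S|/2.02$. By (5) and Lemma 4(b), $I(M_B;\Sigma^B|U_B)\le0.01\sum_{j\in B}\iota_j$. Consequently,
$$
I(X_B;M_B|O,J)\ge0.99\sum_{j\in B}\iota_j-H(J|O)\ge0.98\,\frac{\gamma L}2|S|-H(J|O). \tag{6}
$$

On the other hand, the left side is at most half the $\gamma_t$-weighted squared error of any estimator of the vectors $F_t(X_j(t))$ based on $(O,J)$. For $t\in S'$, use the estimates $F_t(z_{t,j})$. Their total squared error is at most $2\|X_B(t)-z_t\|^2/r_t^2\le2$.

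For $t\notin S'$, use $\mathrm E[F_t(X_j(t))|U_j]$. The total squared error $\Xi_t$ of these estimates is a sum of independent terms in $[0,4]$, with mean $D_t$. Thus $\operatorname{Var}\Xi_t\le4D_t$, and
$$
\mathrm E[\Xi_t\mathbf 1\{t\notin S'\}]\le D_t\,\mathrm P(t\notin S')+2\sqrt{D_t}.
$$
The left side of (6) is therefore at most $\frac{\gamma L}2(1.01|S|-\mathrm E|S'|)$. Comparing the two bounds proves the lemma. ∎

### E. The hashes carry little information

Fix a receiver $i$. Let $\mathcal T$ be the set of its remaining slots with $r_t>r_0$. In each slot of $\mathcal T$, replace $K$ by $m$ copies of $K_{r_t}$. In the other slots, keep $K$.

Write $g$ for all error vectors, $\Theta$ for all seeds, and $\Phi$ for all hashes. Write $\Sigma$ for all noisy outputs, including those of $K$. For fixed $g$, $\Sigma$ is a noisy view of all the transmitters.

Make the replacements one slot at a time, and apply Lemma 3 conditionally on the outputs of all other slots. This gives
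$$
I(W_i;\tilde Y_i|G)\le I(W_i;\Sigma,\Phi|g,\Theta)+N\varepsilon_n. \tag{7}
$$

**Lemma 6.** *For every value of $g$,*
$$
I(W_i;\Phi|U,\Sigma,\Theta)\le\tfrac12H(W_i)+L+N\varepsilon_n .
$$

*Proof.* *Step 1: groups.* Assign the transmitters $j\ne i$ independently and uniformly to groups $B_1,\dots,B_L$. For $t\in\mathcal T$, Lemma 4(c) shows that $\sum_{j\in B_k}v_j(t)$ has mean at least $2L$. By Chernoff's bound, it is below $L$ with probability at most $e^{-L/4}$. We can therefore fix an assignment for which
$$
S_0=\Big\{t\in\mathcal T:\ \sum_{j\in B_k}v_j(t)\ge L\text{ for all }k\Big\}
$$
omits at most $N\varepsilon_n$ slots of $\mathcal T$.

Split the noise in each entry of $\Sigma$ into $L$ independent parts of equal variance. Then $\Sigma$ is the contribution of $X_i$ plus a sum of independent noisy views $\Sigma^{B_k}$. Put $O_k=(U_{B_k},\Sigma^{B_k},(W_{ij})_{j\in B_k})$.

*Step 2: successive partitions.* Let $\Gamma=L^{14}$. We construct random sets $S_0\supseteq S_1\supseteq\dots\supseteq S_L$, where $S_k$ depends only on the first $k$ groups.

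Given $S_{k-1}$ and $O_k$, partition the support of $X_{B_k}$ greedily. Let $\mathcal X$ be the part of the support not yet removed. Choose a largest set $S'\subseteq S_{k-1}$ for which some vectors $z_t$ satisfy
$$
\mathrm P\big(\|X_{B_k}(t)-z_t\|\le r_t\text{ for all }t\in S'\ \big|\ X_{B_k}\in\mathcal X,\ O_k\big)\ge e^{-\Gamma|S'|}.
$$
The empty set always qualifies. Remove this event from $\mathcal X$, and repeat. Let $J_k$ be the index of the part containing $X_{B_k}$, and let $S_k$ be the set $S'$ chosen for that part.

By maximality, for every $T\subseteq S_{k-1}\setminus S_k$ and all vectors $z_t$,
$$
\mathrm P\big(\|X_{B_k}(t)-z_t\|\le r_t\text{ for all }t\in T\ \big|\ O_k,S_{k-1},J_k\big)\le e^{-\Gamma|T|}. \tag{8}
$$
If the parts have probabilities $p_1,p_2,\dots$, then $p_l\ge e^{-\Gamma|S'_l|}\sum_{l'\ge l}p_{l'}$. Moreover,
$$
-\sum_lp_l\log\sum_{l'\ge l}p_{l'}\le-\int_0^1\log u\,du=1 .
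$$
Hence $H(J_k|O_k,S_{k-1})\le\Gamma\,\mathrm E|S_k|+1$.

The set $S_{k-1}$ is independent of group $k$. Condition on it, and apply Lemma 5 with $J=((W_{ij})_{j\in B_k},J_k)$. Since $100\Gamma/(\beta L)\le1/2$,
$$
\mathrm E|S_k|\le0.06\,\mathrm E|S_{k-1}|+\frac{200}{\beta L}\Big(1+\sum_{j\in B_k}H(W_{ij})\Big).
$$
Iterating, we find that the set $\mathcal E=(\mathcal T\setminus S_0)\cup S_L$ satisfies
$$
\mathrm E|\mathcal E|\le N\varepsilon_n+\frac{200}{\beta L}\big(H(W_i)+L\big). \tag{9}
$$

*Step 3: collisions.* Let $O$ consist of all $O_k$, all $J_k$, and $(X_i,U_i,W_{ii})$. It determines $(W_i,U,\Sigma)$ and is independent of $\Theta$. Given $O$, the codewords of different groups remain independent, because each $J_k$ restricts only the values of $X_{B_k}$.

Let $X'$ be a conditionally independent copy of $X$ given $O$. Let $\Phi'$ be its hashes under the same $g$ and $\Theta$. Entropy is at least collision entropy, so Jensen's inequality gives
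$$
I(W_i;\Phi|U,\Sigma,\Theta)\le m|\mathcal T|\log Q-H(\Phi|O,\Theta)\le\mathrm E\log\big[Q^{m|\mathcal T|}\,\mathrm P(\Phi=\Phi'|O)\big].
$$

Call a slot $t$ *near* if $\sum_{j\ne i}|X_j(t)-X_j'(t)|^2\le r_t^2$. In any other slot, (4) shows that each pair of hashes agrees with probability at most $Q^{-1}+(2/L)^\Lambda=Q^{-1}(1+\varepsilon_n)$. The seeds are independent, so the expression in brackets is at most
$$
e^{N\varepsilon_n}\,\mathrm E\big[Q^{m\cdot\#\{\text{near slots in }\mathcal T\}}\,\big|\,O\big].
$$
In a near slot of $S_{k-1}\setminus S_k$, we have $\|X_{B_k}(t)-X'_{B_k}(t)\|\le r_t$. Condition on $X'$, and use (8) and the independence of the groups. The last expectation is then at most
$$
Q^{m|\mathcal E|}\prod_{k=1}^L\ \sum_{T\subseteq S_{k-1}\setminus S_k}(Q^me^{-\Gamma})^{|T|}\le Q^{m|\mathcal E|}(1+Q^me^{-\Gamma})^N .
$$
Since $m\log Q\le3L^{13}$, the information is at most $3L^{13}\mathrm E|\mathcal E|+N\varepsilon_n$. Now use (9) and $\beta\ge2400L^{16}$. ∎

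### F. The scaling law

**Theorem 7.** *For every array $A$ satisfying (1), every $0<\sigma\le1$, and every $0<P\le n$,*
$$
C_X\le C\min\{n\log n,\ \sigma^{-2}\log^{37}n\}.
$$

*Proof.* The Gaussian entropy bound and Jensen's inequality give
$$
I(W_i;Y_i|A,G)\le N\log(1+n(L+1))+N\log(1+nP).
$$
This proves the first bound, which suffices when $\sigma<n^{-1/2}$.

Now let $\sigma\ge n^{-1/2}$, and fix $A$. By the chain rule, (5), and Lemma 6,
$$
\begin{aligned}
I(W_i;\Sigma,\Phi|g,\Theta)&\le I(W_i;U)+I(W_i;\Sigma|U,g)+I(W_i;\Phi|U,\Sigma,g,\Theta)\\
&\le\sum_jI(W_{ij};U_j,\Omega_j)+\tfrac12H(W_i)+L+N\varepsilon_n .
\end{aligned}
$$
The messages are independent, so $\sum_iI(W_{ij};U_j,\Omega_j)\le I(X_j;U_j,\Omega_j)$. Sum over $i$, apply Lemma 4(a), and average over $A$. Together with (3), (7), and Fano's inequality, this gives
$$
\tfrac12\sum_iH(W_i)\le CN\beta L^2\log n+nL+CN/n+o(N).
$$
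Divide by $N$ and let $N\to\infty$. Finally, $\beta L^2\log n\le C\sigma^{-2}\log^{37}n$. ∎

Theorems 1 and 7 together give the scaling law.

**Theorem 8.** *In the Rayleigh model with fixed $P$, both $C_\Sigma$ and $C_X$ equal $\min\{n,\sigma^{-2}\}$ up to polylogarithmic factors in $n$, uniformly in $\sigma$. In particular, if $\sigma^2=\Theta(n^{-\alpha})$ with $\alpha\ge0$, then both equal*
$$
n^{\min\{\alpha,1\}+o(1)}.
$$
*A sum capacity of order $n$ is attained when $\sigma^2=O(1/n)$, and it requires $\sigma^2=O(n^{-1}\log^{37}n)$.*

Theorem 7 also applies when $A$ is a single Rayleigh matrix that is fixed for all time, since a.a.s. all its entries satisfy $|a_{ij}|^2\le L$. Thus, if the cross gains of the network in [3] have an unpredictable fast fluctuation of any fixed positive variance, its Shannon capacity is a.a.s. polylogarithmic in $n$.

## V. Conclusion

The logarithmic law of threshold scheduling and the linear law of interference alignment are the two ends of one scaling law, governed by the accuracy of the transmitters' channel knowledge. At fixed accuracy, no coding scheme gains more than a polylogarithmic factor over scheduling.

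Two questions are not settled here. The first is the exact power of the logarithm; we expect Theorem 1 to have the correct order. The second is the capacity of a channel with no time variation at all, since our proof uses the independence of the errors across slots.

## Appendix: Proof of Lemma 3

For finite measures $p,q$, let $\mathsf T(p,q)=\int(p-q)^2/(p+q)$. This $f$-divergence satisfies data processing, is subadditive under sums of measures, and is $3$-Lipschitz in each argument for the $L^1$ norm. For probability measures, $\mathsf T(p,q)\le2D(p\|q)$.

For a finitely supported measure $\mu$ on the inputs, define
$$
\mu_g(y)=\int\varphi_1(y-b-\sigma g\cdot x)\,d\mu(b,x).
$$
Call $\mu$ *spread* if its total mass is at most $2$ and every ball of radius $2\rho$ in the variable $x$ has mass at most $e^{-\Lambda}$. Expectations in the next two lemmas are over $g\sim\mathcal{CN}(0,I)$.

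**Lemma 9.** *If $\mu$ is spread and $|u|\le\sigma\rho/\sqrt L$, then*
$$
\mathrm E\int\big(\mu_g(y-u)-9\mu_g(y)\big)_+dy\le\varepsilon_n .
$$

*Proof.* *Step 1: decomposition.* Suppose $\mu$ has mass greater than $e^{-L}$. Put $\lambda=L^9$ and $\eta=L^{-3}$. Among closed balls of radius $R\ge\rho$, choose one, with center $x_0$, that maximizes its mass divided by $R^\lambda$. The ball of radius $n^6$ about the origin gives a value of at least $e^{-L}n^{-6\lambda}>e^{-\Lambda}$. Since $\mu$ is spread and $\rho\ge1$, it follows that $2\rho<R\le n^6$.

Condition $\mu$ on the chosen ball. Under this law, a ball of radius $\vartheta R$ with $\vartheta\ge1/2$ has probability at most $\vartheta^\lambda$. In particular, $\|x-x_0\|\ge R/2$ has probability at least $1/2$.

For a unit vector $w$, the cap $\operatorname{Re}\langle x-x_0,w\rangle\ge\eta R/4$ lies in a ball of radius $R\sqrt{1-\eta^2/16}$. Its probability is thus at most $e^{-L^3/32}$. Using four such caps,
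$$
\mathrm P\big(|\langle x-x_0,w\rangle|>\eta R/2\big)\le4e^{-L^3/32}.
$$

Divide the points with $\|x-x_0\|\ge R/2$ into at most $e^{4L}$ classes by quantizing $b$ and $\|x-x_0\|$ with step $e^{-L}$. Some class has probability at least $e^{-4L}/2$. Let $\nu$ be the conditional law on this class, and put $w=(x-x_0)/\|x-x_0\|$. For two independent samples from $\nu$,
$$
\mathrm P\big(|\langle w,w'\rangle|>\eta\big)\le e^{-L^2}. \tag{10}
$$

Remove this class and repeat. In finitely many steps, $\mu$ is written as a positive combination of such laws $\nu$, plus a remainder of mass at most $e^{-L}$. It suffices to prove the lemma for each $\nu$.

Moving the points of $\nu$ by $O(e^{-L})$ changes $\nu_g$ by $\varepsilon_n$ in expected $L^1$ norm. We may therefore assume that $b=b_0$ and $x=x_0+R'w$, where $b_0$ and $R'\ge\rho$ are constant.

*Step 2: comparison with a Gaussian.* Put $v=1+\sigma^2R'^2$ and $\tau^2=1-1/v$. Let $\mathsf n_g$ be the density of $\mathcal{CN}(b_0+\sigma g\cdot x_0,v)$. Under $\nu_g$, the normalized output is
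$$
y'=\frac{y-b_0-\sigma g\cdot x_0}{\sqrt v}=\tau\,g\cdot w+\sqrt{1-\tau^2}\,Z.
$$
Regard $\ell=\nu_g/\mathsf n_g$ as a function of independent standard Gaussians $(g,y')$. In terms of the orthonormal complex Hermite polynomials $H_{kl}$, Mehler's formula reads
$$
\ell=1+\sum_{d\ge1}\ell_d,\qquad \ell_d=\tau^d\sum_{k+l=d}H_{kl}(y')\int\overline{H_{kl}(g\cdot w)}\,d\nu .
$$
The $\ell_d$ are orthogonal polynomials of degree at most $2d$. The inner product of $H_{kl}(g\cdot w)$ and $H_{kl}(g\cdot w')$ has modulus $|\langle w,w'\rangle|^{k+l}$. By (10),
$$
\|\ell_d\|_2^2\le(d+1)\tau^{2d}\big(\eta^d+e^{-L^2}\big).
$$
Since $\sum_{d\ge0}(d+1)\tau^{2d}=v^2\le Cn^{24}$, we have $\|\sum_{d>L}\ell_d\|_2\le\varepsilon_n$.

Gaussian hypercontractivity [17, Theorem 5.10] states that a polynomial of degree $k$ satisfies $\|\cdot\|_p\le(p-1)^{k/2}\|\cdot\|_2$ for $p\ge2$. Hence
$$
\Big\|\sum_{d=1}^L\ell_d\Big\|_L\le\sum_{d=1}^LL^d\sqrt{d+1}\,\big(L^{-3d/2}+e^{-L^2/2}\big)\le\frac14 .
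$$
These two estimates give $\mathrm E(|\ell-1|-\frac12)_+\le2^{-L}+\varepsilon_n$. Equivalently, $\frac12\mathsf n_g\le\nu_g\le\frac32\mathsf n_g$, up to an error of expected integral $\varepsilon_n$.

Finally, $|u|^2\le v/L$. Under the shifted Gaussian, the log-likelihood ratio of $\mathsf n_g(\cdot-u)$ to $\mathsf n_g$ is normal, with mean at most $1/L$ and variance at most $2/L$. Thus $\int(\mathsf n_g(y-u)-e\,\mathsf n_g(y))_+dy\le\varepsilon_n$. Since $3e<9$, the lemma follows. ∎

**Lemma 10.** *If $\mu=p+q$ is spread, then*
$$
\mathrm E\,\mathsf T(p_g,q_g)\le C\,\mathrm E\,\mathsf T(p_g*\varphi_s,\ q_g*\varphi_s)+\varepsilon_n .
$$

*Proof.* Fix a compactly supported function $\chi:\mathbb C\to[0,1]$ that equals $1$ on the unit disc and whose derivatives of order $k$ are bounded by $C^{k+1}(k!)^2$; see [18, Section 1.3]. Let $\psi$ have Fourier transform $\chi(\xi)e^{|\xi|^2/4}$. Integration by parts gives $|\psi(y)|\le Ce^{-c\sqrt{|y|}}$. Put $\psi_s(y)=s^{-1}\psi(y/\sqrt s)$ and $c_0=\|\psi\|_1$. Then $\psi_s*\varphi_s$ has transform $\chi(\sqrt s\,\xi)$.

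Let $\delta=p_g-q_g$, and write $\delta=\psi_s*\varphi_s*\delta+\delta'$. Averaging over $g$ gives
$$
\mathrm E|\hat\delta(\xi)|^2\le e^{-|\xi|^2/2}\iint e^{-\sigma^2|\xi|^2\|x-x'\|^2/4}\,d\mu\,d\mu .
$$
Pairs with $\|x-x'\|\le2\rho$ have mass at most $2e^{-\Lambda}$. The transform of $\delta'$ vanishes for $|\xi|\le s^{-1/2}$, and $s=\sigma^2\rho^2/L^7$. Plancherel's theorem therefore gives $\mathrm E\|\delta'\|_2^2\le Ce^{-L^7}$.

The kernel $k=|\psi_s|*\varphi_s$ has mass $c_0$. Its mass outside the disc of radius $L^3\sqrt s=\sigma\rho/\sqrt L$ is at most $\varepsilon_n$. By Lemma 9,
$$
\mathrm E\int(k*\mu_g-9c_0\mu_g)_+\le\varepsilon_n .
$$
Hence the set where $k*\mu_g>18c_0\mu_g$ has expected $\mu_g$-mass at most $\varepsilon_n$. So does the set where $\mu_g<e^{-L}$, because the expected mass of $\{|y|>n^7\}$ is at most $\varepsilon_n$. On these two sets, use $\delta^2/\mu_g\le\mu_g$.

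Elsewhere, the Cauchy–Schwarz inequality gives
$$
\frac{\delta^2}{\mu_g}\le36c_0\,\Big(|\psi_s|*\frac{(\delta*\varphi_s)^2}{\mu_g*\varphi_s}\Big)+2e^L|\delta'|^2 .
$$
Integrating and taking expectations proves the lemma. ∎

*Proof of Lemma 3.* *Step 1: two input laws.* Let $p,q$ be input laws and put $\mu=p+q$. Repeatedly remove a ball of radius $2\rho$ whose remaining $\mu$-mass exceeds $e^{-\Lambda}$. At most $2e^\Lambda$ balls are removed, and the remaining measure is spread.

Given $\theta$, list every cell that differs by at most $1$ in each coordinate from the cell of a removed ball's center. The list has at most $2(3e)^\Lambda$ members. Any fixed point of a removed ball has a listed cell, except with probability $2\Lambda e^{-L^2/4}$. Let $p^+,q^+$ be the restrictions of $p,q$ to inputs with listed cells, and let $p^-,q^-$ be the complementary restrictions. After deleting expected mass $\varepsilon_n$, the measure $p^-+q^-$ is spread.

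Since $|y_0|\le n^7$, there are at most $e^{3L}$ possible values of $[y_0]$. Given an output of $K_r$, search all pairs consisting of a listed cell and such a value for one whose hash is $\Phi$. A false match has probability at most $2(3e/16)^\Lambda e^{3L}=\varepsilon_n$.

If there is exactly one match, output the flag $+$ and the recovered value plus fresh unit noise. Otherwise, output the flag $-$ and $\Sigma$. In both cases, retain $g$ and $\theta$. The rounding and the event $\|g\|_\infty^2>L$ each change the output law by at most $\varepsilon_n$. By data processing,
$$
\mathsf T(K_rp,K_rq)\ge\mathrm E_{\theta,g}\big[\mathsf T(p^+_g,q^+_g)+\mathsf T(p^-_g*\varphi_s,\ q^-_g*\varphi_s)\big]-\varepsilon_n .
$$
Subadditivity and Lemma 10 now give
$$
\mathsf T(Kp,Kq)\le C\,\mathsf T(K_rp,K_rq)+\varepsilon_n. \tag{11}
$$

*Step 2: mutual information.* For every $u\ge0$,
$$
u\log u-u+1\le CL\,\frac{(u-1)^2}{u+1}+Le^{-L}u^2,
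$$
as one sees by treating $u\le e^L$ and $u>e^L$ separately. Apply this to the ratio of the output densities $P_M$ and $P$ of $K$, taken with and without conditioning on $M$. For each $g$,
$$
\mathrm E_M\int\frac{P_M^2}{P}\le\int\sup_{|y_0|\le n^7}\varphi_1(y-y_0)\,dy\le Cn^{14}.
$$
Using (11) and $\mathsf T\le2D$, we obtain an absolute constant $C_1$ such that
$$
I(M;\text{output of }K)\le C_1L\,I(M;\text{output of }K_r)+\varepsilon_n. \tag{12}
$$

*Step 3: removing the factor.* Let $I_{k,l}$ be the information about $M$ in $k$ outputs of $K$ and $l$ outputs of $K_r$, all independent given the input. Inequality (12) holds for every joint law, so it also holds conditionally on these outputs:
$$
I_{k+1,l}-I_{k,l}\le C_1L\,(I_{k,l+1}-I_{k,l})+\varepsilon_n .
$$
Let $\bar I(\alpha,\alpha')$ be the mean of $I_{k,l}$ when $k$ and $l$ are independent Poisson variables with means $\alpha$ and $\alpha'$. Then $\partial_\alpha\bar I\le C_1L\,\partial_{\alpha'}\bar I+\varepsilon_n$. Integrating along the segment from $(0,C_1L^2)$ to $(L,0)$ gives
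$$
(1-e^{-L})I_{1,0}\le\bar I(L,0)\le\bar I(0,C_1L^2)+\varepsilon_n .
$$
We have $I_{1,0}\le C\log n$ and $I_{0,l}\le Cl\Lambda$. A Poisson variable $l$ of mean $C_1L^2$ satisfies $\mathrm E[l\,\mathbf 1\{l>m\}]\le\varepsilon_n$. Since $I_{0,l}$ is nondecreasing in $l$, we conclude that $I_{1,0}\le I_{0,m}+\varepsilon_n$. ∎
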